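# Hyperbolicity and a Threshold Law for Roaming on the Double Morse Potential Energy Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase space structure of roaming for two identical planar Morse potentials, a system so far studied numerically. We take the standard well parameters, any half-separation $b\ge3$ and any energy $100<E\le101$, where $100$ is the dissociation threshold. We prove that the trajectories which neither enter a well nor escape form a uniformly hyperbolic set with a complete symbolic dynamics, although the Jacobi curvature changes sign near threshold. We also prove the conjectured no-return property of the outer periodic orbit. As $\varepsilon=E-100\to0$, the flux that roams from one well to the other through an angle of at least $\Theta$, divided by the dissociation flux, is $\exp\big(-(\Theta+o(1))\sqrt{\log(1/\varepsilon)}\big)$.

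## 1 Introduction

Our aim is to establish how roaming is organised in the phase space of the double Morse potential, and how much roaming there is near the dissociation threshold.

In a roaming reaction, a fragment that has almost separated from a molecule travels through a flat part of the potential energy surface and comes back to react [3, 4]. Carpenter et al. [1] proposed the double Morse potential as a model in which this happens with no saddle in the flat region. They found three types of unstable periodic orbits numerically, and conjectured that a trajectory which crosses the outermost one outwards never returns. González Montoya and Wiggins [2] computed Lagrangian descriptors and fate maps at $b=3$, $E=101$. They concluded that the stable and unstable manifolds of these orbits separate roaming from dissociation.

Related numerical studies treat other double wells [5, 6] and Chesnavich's model [7]. The recent theorems of [8], on a three degree of freedom Chesnavich model, rest on a numerically checked hypothesis. For the double Morse potential we know of no earlier proof even that the three orbits exist.

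We prove three results. The first two hold for all $b\ge3$ and $100<E\le101$. This includes the case of [2], and the cases $b=3,5$ with $E=100.001,101$ of [1].

- Theorem 1 classifies all trajectories trapped outside the wells. The three known types are the first members of an infinite family.
- Theorem 2 proves the no-return conjecture and identifies the boundaries of the fate maps.
- Theorem 3 gives threshold laws for dissociation and for roaming.

Coding geodesics in negative curvature goes back to Hadamard and Morse [9]. It has been applied to the Jacobi metric of singular potentials in [10, 11, 12]. That method alone fails here, because the exponential tail produces positive curvature on the trapped set when $E$ is close to $100$. We overcome this by bounding the direction of trapped trajectories and then applying the quadratic form criterion of Lewowicz and Wojtkowski [13, 14]. No trajectories are computed. The decimals in the proofs are bounds on elementary functions.

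The paper is organised as follows. Section 2 introduces the system, and Section 3 constructs barriers around the roaming region. Section 4 proves hyperbolicity. Section 5 classifies the trapped trajectories, and Section 6 describes the roaming pathways and their fluxes.

## 2 The double Morse potential energy surface

A particle of unit mass moves in the potential

$$V=\sum_{\pm}D_e\Big(1-e^{-\sqrt{k/D_e}\,\left(\sqrt{(x\pm b)^2+y^2}-r_e\right)}\Big)^2-D_e,\qquad D_e=100,\quad k=200,\quad r_e=1 .$$

Throughout, $b\ge3$ and $100<E\le101$. The wells $A$ and $B$ are the discs of radius $5/2$ about $(b,0)$ and $(-b,0)$.

From now on we multiply all lengths by $\sqrt2$, so that the centres are $(\pm\beta,0)$ with $\beta^2=2b^2\ge18$. Let $r_1\le r_2$ be the distances from the point $q$ to the centres. Then $E-V=200e^{\sqrt2}\,W$, where

$$W=h+U,\qquad U=u(r_1)+u(r_2),\qquad u(r)=e^{-r}-\kappa e^{-2r},\qquad \kappa=\tfrac12e^{\sqrt2},\qquad h=\frac{E-100}{200e^{\sqrt2}} .$$

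Thus $0<h\le h_1:=1/(200e^{\sqrt2})$. We put $\Lambda=\log(1/h)>6.712$ and $M=\Lambda+\beta>10.9$.

After a rescaling of time, $\ddot q=\frac12\nabla W$ and $|\dot q|^2=W$. Trajectories are geodesics of the Jacobi metric $W|dq|^2$, whose curvature is

$$K=-\frac{\Delta\varphi}{2W},\qquad \varphi=\log W .$$

We use the notation

$$r=r_1,\quad d=\tfrac12(r_2-r_1),\quad \sigma=r+d,\quad \lambda=e^{-4d/5},\quad c=\kappa e^{-r},\quad a=\frac hU,\quad m=\frac UW,\quad w_i=-u'(r_i).$$

The unit vectors $n_i=\nabla r_i$ make an angle $2\chi$, where $\sin^2\chi=(\beta^2-d^2)/(r_1r_2)$.

Elliptic coordinates are defined by $\sigma=\beta\cosh\xi$ and $d=\beta|\cos\eta|$. With the time $d\tau=dt/(r_1r_2)$, the motion has the Hamiltonian $\frac12(p_\xi^2+p_\eta^2-\Phi)$ at level zero, where $\Phi=(\sigma^2-d^2)W$.

## 3 Features of the double Morse potential energy surface

We first find curves beyond which capture or escape is certain. Define

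$$\psi=e^{-2r_1/5}-e^{-2r_2/5},\qquad G=\psi^{5/2}=e^{-r}(1-\lambda)^{5/2},\qquad a_0(d)=\frac{(1-\lambda)^{5/2}}{1+\lambda^{5/2}} .$$

The function $a_0$ increases with $d$ and satisfies $a_0\le(1-\lambda)/(1+\lambda)$.

**Lemma 1.** *(i) Where $\sigma\ge M+\log M$, $\dot\sigma=0$ implies $\ddot\sigma>0$. (ii) Where $G\ge h$ and $r\ge3.5$, $\dot G=0$ implies $\ddot G>0$.*

*Proof.* (i) We have $w_1+w_2\le2e^{-\sigma}\cosh\beta\le1.001\,he^{M-\sigma}$. Hence $\Phi_\sigma\ge\sigma h(2-1.001\,\sigma e^{M-\sigma})>0$, and so $\xi_{\tau\tau}=\frac12\Phi_\xi>0$.

(ii) Let $p=2/5$. Let the unit velocity $v$ be tangent to a level curve of $\psi$, and put $g=(n_2\cdot v)^2\le1$. Tangency gives $(n_1\cdot v)^2=\lambda^2g$. Since $\lambda r_2\le r_1$,

$$\frac{D^2\psi(v,v)}{pe^{-pr}}=-\frac1{r_1}+\frac\lambda{r_2}+g\lambda\Big[\frac\lambda{r_1}-\frac1{r_2}-p(1-\lambda)\Big]\ge-(1-\lambda)\Big(p\lambda+\frac{1+\lambda}r\Big).$$

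Also

$$\frac{\nabla\psi\cdot\nabla W}{pe^{-pr}}=(1-\lambda)(w_1+w_2)+2\sin^2\chi\,(\lambda w_1-w_2).$$

Put $\bar U=e^{-r}(1+\lambda^{5/2})\ge U$. Then $w_1+w_2\ge(1-2c)\bar U$, and

$$\lambda w_1-w_2\ge\big(1-\tfrac{16}3c\big)e^{-r}(\lambda-\lambda^{5/2})\ge\tfrac34\big(1-\tfrac{16}3c\big)(1-\lambda)\,\bar U\operatorname{sech}d .$$

Here we used $1-\lambda^4\le\frac83(1-\lambda^{3/2})$ and $\sinh0.6d\ge\frac32\sinh0.4d$.

Now $\ddot\psi=W\,D^2\psi(v,v)+\frac12\nabla\psi\cdot\nabla W$ and $r_2\le r(1+4d/7)$. It therefore suffices to prove

$$(1-2c)r+\big(1-\tfrac{16}3c\big)\frac Yr>(1+\bar a)(0.8\lambda r+2+2\lambda),\tag{1}$$

where

$$Y=\frac{1.5(\beta^2-d^2)\operatorname{sech}d}{1+4d/7},\qquad \bar a=\frac h{\bar U}\le\min\big(h_1e^r,\,a_0(d)\big).$$

*A bound for $Y$.* We claim that $Y\ge(30\lambda-4.4)_+$. It is enough to take $\beta^2=18$ and $d\le3$. Then

$$(\log Y)''\le-\operatorname{sech}^2d-\tfrac19+(d+\tfrac74)^{-2}<0,$$

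as one sees by treating $d\le\frac54$ and $d\ge\frac54$ separately. We have $Y(0)=27$, $Y(1)>10.51$ and $Y(3)>0.49$. Log-concavity gives $Y\ge27\lambda^{1.18}\ge31.86\lambda-4.86$ on $[0,1]$, and $Y\ge52\lambda^2$ on $[1,3]$. Each bound exceeds $30\lambda-4.4$ on its interval.

*The case $3.5\le r\le5.5$.* Here $1-\frac{16}3c\ge0.173\,r$, by concavity and the two endpoint values. We use $\bar a\le h_1e^r$ for $\lambda\le0.6$, and $\bar a\le0.08$ for $\lambda\ge0.6$. The resulting lower bound for the difference of the two sides of (1) is concave in $r$. It is piecewise affine in $\lambda$, and decreasing for $\lambda\le11/75$. So it suffices to check the corners, where it is at least as follows.

| $\lambda$ | bound for $\bar a$ | $r=3.5$ | $r=5.5$ |
|---|---|---|---|
| $11/75$ | $h_1e^r$ | 0.25 | 1.59 |
| 0.6 | $h_1e^r$ | 0.34 | 0.18 |
| 0.6 | 0.08 | 0.14 | 1.45 |
| 1 | 0.08 | 0.15 | 0.76 |

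*The case $r\ge5.5$.* Since $1+\bar a\le2/(1+\lambda)$, it suffices that

$$\Big(0.983-\frac{1.6\lambda}{1+\lambda}\Big)r+\frac{0.955\,(30\lambda-4.4)_+}r>4 .$$

Bound $\lambda/(1+\lambda)$ above by its tangent at $0.3$ when $\lambda\le0.6$, and by its tangent at $1$ when $\lambda\ge0.6$. The left side becomes piecewise affine in $\lambda$. For $\lambda\le11/75$ it is at least $0.758r$. At $\lambda=0.6$ it is at least $0.329r+12.98/r$, and at $\lambda=1$ it is $0.183r+24.448/r$. All three exceed $4.1$. ∎

Let $C$ be the region $\sigma>M+\log M$, and put

$$N=\{G\le h,\ \sigma\le M+\log M\}.$$

If $r\le3.75$, then $d\ge\beta-r>0.49$ and $G>h_1$. In each half-plane $\pm x>0$, the function $\psi$ has no critical point away from the centre, and it vanishes on the $y$ axis and at infinity. Hence $\{G\ge h\}$ consists of two topological discs, one containing $A$ and one containing $B$. The region $N$ is therefore a disc with two holes. On $N$,

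$$r>3.75,\qquad r\ge6.712+\tfrac52\log(1-\lambda),\qquad a\ge a_0(d).\tag{2}$$

By Lemma 1, the boundary of $N$ is strictly convex for the Jacobi metric. After a trajectory leaves $N$, either $G$ increases until the trajectory enters $A$ or $B$, or $\sigma$ increases to infinity. Indeed, a bounded monotone limit would give a limiting trajectory on a level curve, which Lemma 1 forbids.

Every finite passage through $N$ thus has an *origin* and a *destination* in $\{A,B,C\}$. We write $\mathcal K$ for the *trapped set*, formed by the bounded trajectories that never meet $A\cup B$. It is compact and lies over the interior of $N$.

## 4 Jacobi fields and hyperbolicity

We first bound the angle $\alpha$ between a trapped trajectory and the hyperbolas $d=\text{const}$. The proof uses the separation constant of free motion in elliptic coordinates.

**Lemma 2.** *On $\mathcal K$ we have $r_1r_2W\sin^2\alpha=p_\eta^2\le2.1\,hM^2$.*

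*Proof.* Let $I=p_\eta^2+hd^2$. Hamilton's equations give

$$\dot I=\big[r_1r_2(w_1-w_2)-2dU\big]\dot d .$$

On $N$ we have $w_1-w_2\ge(1-4c)\,U\tanh d\ge0.8\,Ud/(1+d)$ and $r_1r_2\ge3.75(3.75+2d)$. So the bracket is positive for $d>0$.

Consider a point where $I$ attains its maximum on $\mathcal K$. If $p_\eta\ne0$ and $d<\beta$, then $d$ increases in one direction of time, and so does $I$. Hence either $p_\eta=0$, in which case $I\le h\beta^2$, or $d=\beta$. In the second case

$$I\le\Phi+h\beta^2\le h\sigma^2\big(1+1.001\,e^{M-\sigma}\big),$$

and $G\le h$ gives $e^{M-\sigma}\le1.09$. This settles $\sigma\le M$. On $[M,M+\log M]$ the bound is convex in $\sigma$, and it is below $2.1\,hM^2$ at both ends. ∎

Next we estimate the curvature. Put

$$m_0=\frac hW,\qquad m_i=\frac{u(r_i)}W,\qquad \mu_i=\frac{w_i}{u(r_i)}\ge\mu:=\frac{1-2c}{1-c},\qquad S=(\beta^2-d^2)\operatorname{sech}^2d .$$

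Then

$$D^2\varphi=\sum_{i=1,2}m_i\,D^2\log u(r_i)+T,$$

where $T$ is the covariance matrix of the vectors $0,\mu_1n_1,\mu_2n_2$ with weights $m_0,m_1,m_2$. Each $D^2\log u(r_i)$ is negative definite, with trace at least $-1/r-c/(1-c)^2$. Since $4m_1m_2\ge m^2\operatorname{sech}^2d$,

$$\operatorname{tr}T\ge\mu^2m^2\Big(a+\frac S{r_1r_2}\Big),\qquad \operatorname{tr}T+|\nabla\varphi|^2\ge\mu^2m=\mu^2m^2(1+a).\tag{3}$$

It follows that $K<0$ whenever

$$a(r-\nu)+\frac S{r+2d}>\nu,\qquad \nu=\frac{(1-c)^2+rc}{(1-2c)^2}.\tag{4}$$

The function $\nu$ decreases with $r$, and $\nu(8)<1.007$, $\nu(10)<1.002$. From (2) we obtain the following bounds on $N$. The last column is explained in the proof of Lemma 4.

| $d$ | $a\ge$ | $S\ge$ | $r\ge$ | $\nu\le$ | right side of (6) $\ge$ |
|---|---|---|---|---|---|
| $[0,0.4]$ | 0 | 15.26 | 3.75 | 1.34 | 0.005 |
| $[0.4,0.6]$ | 0.027 | 12.55 | 3.75 | 1.34 | 0.009 |
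| $[0.6,0.9]$ | 0.0689 | 8.37 | 4.3 | 1.2 | 0.010 |
| $[0.9,1.2]$ | 0.1619 | 5.05 | 5 | 1.11 | 0.007 |
| $\ge1.2$ | 0.274 | 0 | 5.5 | 1.07 | 0.007 |

**Lemma 3.** *Let $r_*=0.8\beta^2$. Then $K<0$ at all points of $N$ with $r\le r_*$. If $h=h_1$, then $K<0$ on all of $N$.*

*Proof.* The left side of (4) is at least $2\sqrt{aS}-a(2d+\nu)$. With the tabulated bounds, this gives $1.31$ in row 3 and $1.23$ in row 4. In row 5, $a(r-\nu)>1.21$.

In row 2, $S/(r+2d)>1.36$ for $r\le8$. For $r\ge8$, the square root bound gives $1.10$.

In row 1, $S/(r+2d)>1.41$ for $r\le10$. For $10\le r\le r_*$ it is at least $0.8556(\beta^2-0.16)/(0.8\beta^2+0.8)>1.004$.

Finally, if $h=h_1$ and $r\ge r_*\ge14.4$, then $a\ge h_1e^r/2>1000$, and (4) holds. ∎

The restriction on $r$ is needed. On the $y$ axis, with $h=0$, one finds $\Delta\varphi=(\beta^2-r)/r^2+O(c)$. This is negative at $r=2\beta^2$. The next lemma replaces negative curvature. We write $s$ for Jacobi arc length.

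**Lemma 4.** *There is a smooth function $Z$ on phase space such that $Z_s+Z^2+K<0$ on $\mathcal K$.*

*Proof.* Choose a smooth concave function $f(\varphi)$ with $f'=1/32$ where $U\le2e^{-r_*}$, and $f'=0$ where $U\ge2.01e^{-r_*}$. Put $Z=\frac d{ds}f(\varphi)$.

Let $v$ and $n$ be the Euclidean unit tangent and normal of the trajectory. Its Euclidean curvature is $\varphi_n/2$, so

$$-2W(Z_s+Z^2+K)=\Delta\varphi-2f'\varphi_{vv}-f'\varphi_n^2+f'(1-2f')\varphi_v^2-2f''\varphi_v^2 .\tag{5}$$

The last term is nonnegative, and the rest is concave in $f'\in[0,1/32]$. Where $f'<1/32$ we have $r\le r_*$, so the value at $f'=0$ is positive by Lemma 3. Where $f'>0$ we have $r\ge r_*-0.7$. It remains to show that for such $r$ the value at $f'=1/32$,

$$\mathcal E=\Delta\varphi-\tfrac1{16}\varphi_{vv}+\tfrac{15}{512}|\nabla\varphi|^2-\tfrac{31}{512}\varphi_n^2,$$

is positive on $\mathcal K$.

In this range $r\ge13.7$, $c<2.4\cdot10^{-6}$ and $\sin\chi\le\beta/r<0.3097$. Using $\varphi_{vv}\le\operatorname{tr}T$ and (3), we get

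$$\frac{\mathcal E}{m^2}\ge0.864\,a+\frac{0.9\,S}{r_1r_2}-\frac1r+0.029-0.061\Big(\frac{\varphi_n}m\Big)^2 .$$

Resolving $\nabla\varphi$ along the bisector of $n_1,n_2$ and its normal gives

$$|\varphi_n|/m\le\sin\alpha+\sin\chi\tanh d+(1-\mu).$$

Since $h\ge a\,u(r)$, we have $M/r\le1.31+\log_+(1/a)/13.7$. Also $\sqrt a\log_+(1/a)\le2\sqrt a+2e^{-2}$. Lemma 2 now yields

$$\sin\alpha\le\sqrt{2.1\,a}\;M/r\le2.11\sqrt a+0.029 .$$

Put $\gamma=0.03+0.31\tanh d$. Then $(\varphi_n/m)^2\le(2.11\sqrt a+\gamma)^2\le6.68\,a+3\gamma^2$, and so

$$\frac{\mathcal E}{m^2}\ge0.45\,a+\Big(\frac{0.9\,S}{r_1r_2}-\frac1r\Big)+0.029-0.183\,\gamma^2 .\tag{6}$$

In rows 1–3 of the table, minimise over $1/r$ to bound the bracket below by $-(1+2d/13.7)/(3.6S)$. In rows 4 and 5, bound it by $-1/13.7$ and use $\gamma\le0.34$. This gives the last column, which is positive. ∎

A normal Jacobi field satisfies $J_{ss}+KJ=0$. Therefore

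$$\frac d{ds}\big[J(J_s-ZJ)\big]=(J_s-ZJ)^2-(Z_s+Z^2+K)J^2 ,$$

which is positive definite on $\mathcal K$.

We now use the following criterion [13, 14]. A compact invariant set is uniformly hyperbolic if its transverse linearised flow carries a continuous nondegenerate quadratic form with positive definite derivative. The form is then negative on stable vectors and positive on unstable ones.

Hence $\mathcal K$ is uniformly hyperbolic, and its nonzero stable and unstable Jacobi fields never vanish.

## 5 Periodic orbits and their stable and unstable manifolds

Record the letter $R$ or $R^{-1}$ whenever a trajectory crosses the half-axis $\{y=0,\ x>\beta\}$ anticlockwise or clockwise. Record $L$ or $L^{-1}$ in the same way for $\{y=0,\ x<-\beta\}$. These half-axes are themselves trajectories, so $\mathcal K$ crosses them transversally. A word is *reduced* if no letter is followed by its inverse.

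**Theorem 1.** *Let $b\ge3$ and $100<E\le101$. The trapped set $\mathcal K$ is uniformly hyperbolic. Each of its trajectories has a bi-infinite reduced word, and each such word belongs to exactly one trajectory. This coding conjugates the return map of $\mathcal K$ on the half-axes to the shift on reduced words.*

*Proof.* Hyperbolicity was proved in Section 4.

First let $h=h_1$. Then $N$ has negative curvature and convex boundary, and the classical argument [9] applies. The lifts of the half-axes cut the universal cover into compact cells arranged in a tree. A geodesic meets each lift at most once, so trapped geodesics have bi-infinite reduced words. Any such word is realised by a limit of shortest paths between distant cells. Two geodesics with the same word stay a bounded distance apart, so they coincide. The coding is a continuous bijection of compact spaces, and hence a conjugacy.

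We now continue in $h$, using the stability theorem for locally maximal hyperbolic sets [15]. It states that such a set has a neighbourhood whose maximal invariant set, for every $C^1$-close flow, is orbit equivalent to the original set by a homeomorphism close to the identity.

By Section 3, $\mathcal K$ is locally maximal and depends upper semicontinuously on $h$. By Section 4, it is hyperbolic for every $h\in(0,h_1]$. So the trapped sets at nearby values of $h$ are related by such homeomorphisms, and these preserve the sequence of transversal crossings. The truth of the theorem is thus locally constant on $(0,h_1]$, and it holds at $h_1$. ∎

Every nontrivial free homotopy class of $N$ therefore contains exactly one periodic orbit. By convexity of $\partial N$, this orbit is the shortest curve in its class. The orbits of types I, II and III are

$$\Gamma_1=(RL)^\infty,\qquad \Gamma_2=(RL^{-1})^\infty,\qquad \Gamma_3=R^\infty\ \text{ or }\ L^\infty .$$

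Counting orientation, there are exactly two, two and four of them. This agrees with [1] and corrects the count of four type I orbits in [2].

Shortest closed curves in primitive classes have the least possible numbers of intersections and self-intersections [16]. So $\Gamma_1$ and the two curves $\Gamma_3$ are simple and disjoint. The curve $\Gamma_2$ has one double point, which by symmetry is the origin.

As $h\to0$, the part of $N$ in any bounded set shrinks to the $y$ axis. Since $\Gamma_3$ separates the two holes of $N$, it passes through the region of positive curvature noted after Lemma 3 when $h$ is small.

## 6 Phase space pathways for roaming

The dividing surface of a periodic orbit consists of all points of the energy surface over its projection [17]. Below, stable and unstable manifolds $\mathcal W^{s},\mathcal W^{u}$ are followed only while they remain over $N$.

**Theorem 2.** *Let $b\ge3$ and $100<E\le101$.*

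*(a) A trajectory that crosses $\Gamma_1$ outwards escapes to infinity without meeting $\Gamma_1$ again. One that crosses $\Gamma_3$ inwards reaches the enclosed well without meeting $\Gamma_3$ again.*

*(b) Over the interior of $N$, the set of points with any given destination has boundary $\mathcal W^s(\mathcal K)$. This is the closure of $\mathcal W^s(\Gamma_j)$ for each $j$. The same holds for origins and unstable manifolds.*

*(c) For every origin, destination and finite reduced word, there is an open set of passages with that origin and destination whose crossing sequence contains that word.*

*Proof.* (a) Let $\Gamma$ be $\Gamma_1$ or $\Gamma_3$, and let $\mathcal A$ be the annulus between $\Gamma$ and the corresponding component of $\partial N$. The half-axes cut $\mathcal A$ into one or two discs in cyclic order. By Theorem 1, the only trajectories that stay in $\mathcal A$ for all time are $\Gamma$ and its reverse. So a trajectory that stays in $\mathcal A$ for all positive time converges to one of them.

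Fix an orientation of $\Gamma$. Its stable Jacobi field never vanishes, so exactly one branch of its local stable manifold lies over $\mathcal A$. The trajectories of this branch form a connected family. Followed backwards, each of them leaves $\mathcal A$ transversally, through either $\partial N$ or $\Gamma$. Both alternatives are open conditions, so only one occurs.

To see which, work in the universal cover of $\mathcal A$. Take shortest paths from a fixed point of $\partial N$ to points receding along $\Gamma$. A limit of these paths starts on $\partial N$, stays in $\mathcal A$ and converges to $\Gamma$. Hence the whole branch comes from $\partial N$.

It follows that no trajectory entering $\mathcal A$ through $\Gamma$ stays in $\mathcal A$ for ever. These trajectories also form a connected family, with the same two open alternatives for their exit. A shortest path from $\Gamma$ to $\partial N$ exits through $\partial N$, so all of them do. Section 3 completes the proof of (a).

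(b) The three destination sets are open, and their complement is $\mathcal W^s(\mathcal K)$. The shift is transitive and $\mathcal K$ is locally maximal, so each $\mathcal W^s(\Gamma_j)$ is dense in $\mathcal W^s(\mathcal K)$.

Given a destination, take the corresponding $\Gamma$ and $\mathcal A$. Points close to $\mathcal W^s(\Gamma)$ on one side leave $\Gamma$ along its unstable branch over $\mathcal A$. By time reversal of the argument in (a), that branch reaches $\partial N$, so these points have the given destination. Thus the boundary of the destination set contains $\mathcal W^s(\Gamma)$, and hence all of $\mathcal W^s(\mathcal K)$. Time reversal gives the statement for origins.

(c) Extend the word to a reduced word whose two tails are those of the orbits attached to the origin and the destination. Theorem 1 gives a transversal heteroclinic or homoclinic trajectory with this word. Its stable and unstable manifolds bound four local quadrants, and by the proof of (b) one quadrant has the required origin and destination. ∎

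Part (a) proves the conjecture of [1] on $\Gamma_1$ in this parameter range. It also shows that at most five origin–destination pairs occur on the dividing surface of $\Gamma_1$ or $\Gamma_3$. In [2], five are reported for $\Gamma_3$ but nine for $\Gamma_1$. The latter count cannot hold for exact trajectories.

We now measure the pathways. The flux through a curve is $\cos\omega\,ds\,d\omega$, where $\omega$ is the angle between the velocity and the normal. Let $\ell_j$ be the Jacobi length of $\Gamma_j$. By Theorem 2(a), the passages from $A$ that cross $\Gamma_3$ have total flux exactly $2\ell_3$.

Let $F_{AC}$ be the flux of passages from $A$ to $C$. Then $P=F_{AC}/(2\ell_3)$ is the probability that a trajectory leaving $A$ through $\Gamma_3$ dissociates before it enters a well.

We take the flat region to be $\{U\le h\}$, where $V$ is within $E-100$ of its asymptotic value. Let $F_{AB}(\Theta)$ be the flux of passages from $A$ to $B$ that turn through a polar angle of at least $\Theta$ during one visit to this region.

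**Theorem 3.** *Fix $b\ge3$ and $\Theta>0$, and let $E\downarrow100$. Then*

$$\frac{F_{AB}(\Theta)}{F_{AC}}=\exp\Big(-\big(\Theta+o(1)\big)\sqrt\Lambda\Big),\qquad P\sim\frac{\pi\Lambda\sqrt h}{\ell_0},\qquad \ell_0=\int_{-\infty}^\infty\sqrt{2u\big(\sqrt{y^2+\beta^2}\big)}\,dy .$$

*The logarithm of the unstable multiplier of $\Gamma_1$ is asymptotic to $2\pi\sqrt\Lambda$.*

*Proof.* Fix a small $\delta>0$ and a large constant $Q$. We let $h\to0$ first and $\delta\to0$ afterwards.

*Step 1: motion in the flat region.* On $N\cap\{U\le Qh\}$ we have $|q|=\Lambda+O(\log\Lambda)$. In polar coordinates,

$$\log U=-|q|+\log\big(2\cosh(\beta\cos\theta)\big)+O(1/|q|),$$

and the $j$-th derivatives of the error are $O(|q|^{-1-j})$. Hence

$$|\nabla\log U|^2=1+O(\Lambda^{-2}),\qquad D^2\log U=-\frac{e_\theta\otimes e_\theta}{|q|}+O(\Lambda^{-2}),$$

and $\nabla\log U$ is within $O(1/\Lambda)$ of the inward radial direction.

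Put $\rho=\log(\Lambda U/2h)$, which increases inwards and ranges over an interval of length $O(\log\Lambda)$. Let primes denote derivatives in Euclidean arc length. The curvature of a trajectory is $\frac m2\,\partial_n\log U$, so

$$\rho''=(1-\rho'^2)\Big(\frac{e^\rho}{\Lambda+2e^\rho}-\frac1{|q|}\Big)+O(\Lambda^{-2}).\tag{7}$$

Where $|\rho|\ge\delta/2$ and $|\rho'|\le1/2$, this gives $|\rho|''\ge c_\delta/\Lambda$ with $c_\delta>0$. So once $|\rho|\ge\delta/2$ is nondecreasing, it keeps increasing. It crosses its whole range within a length $O(\sqrt{\Lambda\log\Lambda})$, during which $\theta$ changes by $o(1)$. The same holds backwards in time.

In particular, the annulus $\Sigma=\{|\rho|\le\delta\}$ is strictly convex. It contains a shortest closed curve, which must be $\Gamma_1$. A visit to the flat region crosses $\Sigma$ at most once, and turns by only $o(1)$ outside $\Sigma$.

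*Step 2: flux along $\Sigma$.* In $\Sigma$ we have $W\sim h$ and $\Delta\varphi\sim m\sim2e^\rho/\Lambda$. Therefore

$$K=-\frac{1+O(\delta)}{\Lambda h}.$$

There $\rho''=O(1/\Lambda)$, so $\rho'=O(\Lambda^{-1/2})$ on any segment in $\Sigma$ of length at least $\sqrt\Lambda$. A segment that turns by a fixed angle $\vartheta>0$ is thus nearly circular, and has Jacobi length $\sim\vartheta\Lambda\sqrt h$. This gives $\ell_1\sim2\pi\Lambda\sqrt h$. Comparison with constant curvature gives the multiplier of $\Gamma_1$. It also shows that the Jacobi field with $J(0)=0$, $J_s(0)=1$ ends such a segment with the value

$$J=\sqrt h\,\exp\big((\vartheta+O(\delta))\sqrt\Lambda\big).$$

In the universal cover of $\Sigma$, any two points are joined by a unique trajectory. Take two radial segments an angle $\vartheta$ apart, each with $\rho$-width between $\delta/2$ and $2\delta$. Their Jacobi lengths are of order $\sqrt h$. Change variables from the initial angle $\omega_0$ to the final point $s_1$, using $|\partial s_1/\partial\omega_0|=J/\cos\omega_1$. The flux joining the segments within $\Sigma$ is then

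$$\iint\frac{\cos\omega_0\cos\omega_1}{J}\,ds_0\,ds_1=\sqrt h\,\exp\big(-(\vartheta+O(\delta))\sqrt\Lambda\big).\tag{8}$$

*Step 3: the roaming flux.* By Step 1, a passage counted in $F_{AB}(\Theta)$ turns by at least $\Theta-o(1)$ inside $\Sigma$. It therefore joins one of $O(1/\delta)$ fixed pairs of radial cross-sections an angle $\Theta-2\delta$ apart. So (8) gives an upper bound.

For a lower bound, take $\delta$ with $\Theta+\delta\notin2\pi\mathbb Z$. Choose $\theta_0$ with $\cos\theta_0>0>\cos(\theta_0+\Theta+\delta)$, and use the segments $\delta/2\le\rho\le\delta$ at these two angles.

By Step 1, a trajectory joining them cannot stay in $\rho\ge\delta/2$, so $\rho$ is increasing at its end. It then reaches $U=Qh$ within a further angle $o(1)$, unless it has already left $N$ towards $B$. At that point $d=\beta|\cos\theta|+o(1)$ is bounded below. Hence $G\ge a_0(d)U>h$ if $Q$ is large, and the destination is $B$. In the same way, the origin is $A$. Distinct pairs of endpoints give distinct passages, so (8) applies again. Letting $\delta\to0$, we obtain

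$$F_{AB}(\Theta)=\sqrt h\,\exp\big(-(\Theta+o(1))\sqrt\Lambda\big).$$

*Step 4: the dissociation flux.* The inward flux through $\Gamma_1$ is $2\ell_1$. By Theorem 2(a) and time reversal, it counts each passage from $C$ to a well exactly once.

Apart from a fraction $O(\delta)$, the inward crossings have $|\cos\theta|\ge\delta$ and $\rho'\ge\delta$. By (7), these trajectories reach $U=Qh$ within a length $O(\log\Lambda)$, and they are captured as in Step 3. Reflection symmetry and time reversal give

$$F_{AC}\sim\ell_1\sim2\pi\Lambda\sqrt h .$$

With Step 3 this proves the first formula, since the factor $\Lambda$ is absorbed in the exponent.

*Step 5: the length of $\Gamma_3$.* The orbit $\Gamma_3$ is no longer than the boundary of one half of the outer ellipse, cut along the $y$ axis. Hence $\ell_3\le\ell_0+O(\Lambda\sqrt h)$.

Conversely, fix $y_0$. For $|y|\le y_0$, the two holes of $N$ are joined at height $y$ by a horizontal segment on which $x=o(1)$. The orbit $\Gamma_3$ crosses every one of these segments. Letting $h\to0$ and then $y_0\to\infty$ gives $\liminf\ell_3\ge\ell_0$. So $\ell_3\to\ell_0$, and the formula for $P$ follows. ∎

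## 7 Conclusions and final remarks

For all $b\ge3$ and $100<E\le101$, transport between the wells and the asymptotic region is governed by a single hyperbolic set. The orbits of types I and III give dividing surfaces with no recrossing before capture or escape. The fate boundaries observed in [2] belong to the stable and unstable sets of this hyperbolic set, in which the manifolds of each of the three orbits are dense.

Near threshold, the dissociation probability vanishes like $\sqrt\varepsilon\log(1/\varepsilon)$, where $\varepsilon=E-100$. Roaming through a fixed angle becomes rare relative to dissociation, but more slowly than any power of $\varepsilon$. The cause is the growing instability of the outer orbit. At $E=101$ the asymptotic value $2\pi\sqrt\Lambda$ is $16.3$, while the multiplier tabulated in [2] has logarithm $16.8$.

The results concern motion outside discs of radius $5/2$ in the original units. They do not describe the further structure found in [1] when trajectories are followed deeper into the wells. Nor do they cover $b<3$, or the energy $E=105$ also studied there.

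## References

1. B. K. Carpenter, G. S. Ezra, S. C. Farantos, Z. C. Kramer and S. Wiggins. Dynamics on the double Morse potential: a paradigm for roaming reactions with no saddle points. *Regul. Chaotic Dyn.* 23 (2018), 60–79.
2. F. González Montoya and S. Wiggins. Revealing roaming on the double Morse potential energy surface with Lagrangian descriptors. arXiv:1912.01442.
3. D. Townsend et al. The roaming atom: straying from the reaction path in formaldehyde decomposition. *Science* 306 (2004), 1158–1161.
4. F. A. L. Mauguière et al. Roaming: a phase space perspective. *Annu. Rev. Phys. Chem.* 68 (2017).
5. F. González Montoya, V. J. García-Garrido, B. Aguilar-Sanjuan and S. Wiggins. Transport and roaming on the double van der Waals potential energy surface. arXiv:2012.11471.
6. V. Daniels, M. Vallières and J.-M. Yuan. Chaotic scattering on a double well: periodic orbits, symbolic dynamics, and scaling. *Chaos* 3 (1993), 475–485.
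7. V. Krajňák and H. Waalkens. The phase space geometry underlying roaming reaction dynamics. arXiv:1801.07275.
8. S. Wiggins. A three-degree-of-freedom Chesnavich model for roaming: derivation, phase-space geometry, NHIM-anchored dividing surfaces, and roaming transport. arXiv:2607.10761.
9. M. Morse. A one-to-one representation of geodesics on a surface of negative curvature. *Amer. J. Math.* 43 (1921), 33–51.
10. M. Klein and A. Knauf. *Classical Planar Scattering by Coulombic Potentials.* Springer, 1992.
11. R. Montgomery. Fitting hyperbolic pants to a three-body problem. *Ergodic Theory Dynam. Systems* 25 (2005), 921–947.
12. S. Baranzini and G. M. Canneori. Chaotic phenomena for generalised N-centre problems. arXiv:2307.09098.
13. J. Lewowicz. Lyapunov functions and topological stability. *J. Differential Equations* 38 (1980), 192–209.
14. M. P. Wojtkowski. Magnetic flows and Gaussian thermostats on manifolds of negative curvature. *Fund. Math.* 163 (2000), 177–191.
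15. T. Fisher and B. Hasselblatt. *Hyperbolic Flows.* European Mathematical Society, 2019.
16. M. Freedman, J. Hass and P. Scott. Closed geodesics on surfaces. *Bull. London Math. Soc.* 14 (1982), 385–391.
17. P. Pechukas and E. Pollak. Classical transition state theory is exact if the transition state is unique. *J. Chem. Phys.* 71 (1979), 2062–2068.
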